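\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\mathcal{P}}
\newcommand{\h}{\heartsuit}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\cat}{Cat}
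\DeclareMathOperator{\gaunt}{Gaunt}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\id}{id}
\newcommand{\catn}{\cat_{(\infty,n)}}

\title[Unicity without fundamental pushouts]{On the unicity of higher categories without fundamental pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick and Schommer-Pries characterised the theory of $(\infty,n)$-categories by five axioms, one of which postulates homotopy pushouts that encode the Segal and completeness conditions. We prove that these conditions are forced by ordinary category theory. For $1\le n\le\infty$, the theory of $(\infty,n)$-categories is the universal presentable $\infty$-category whose discrete objects are the gaunt $n$-categories and whose slices over the cells of dimension less than $n$ are cartesian closed. No generation axiom is needed, and the moduli space is again a $B(\Z/2)^n$. For finite $n\ge2$ we prove that the range of dimensions is optimal.
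\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every presentable $\infty$-category $\C$ contains an ordinary category, its \emph{heart} $\C^\h$, spanned by the \emph{discrete} (that is, $0$-truncated) objects. The heart of the $\infty$-category $\catn$ of $(\infty,n)$-categories is the category $\gaunt_n$ of \emph{gaunt $n$-categories}, the strict $n$-categories whose only invertible morphisms are identities. Our aim is to recover $\catn$ from its heart.

The Unicity Theorem of Clark Barwick and Christopher Schommer-Pries \cite{BSP} concerns, for finite $n$, a presentable $\infty$-category $\C$ with a fully faithful functor $f\colon\gaunt_n^\omega\to\C$ from the compact gaunt $n$-categories. They impose five axioms.
\begin{enumerate}[{C.}1]
\item The functor $f$ is dense.
\item The cells $f(C_k)$ generate $\C$ under colimits.
\item The slice $\C_{/f(C_k)}$ is cartesian closed for $0\le k\le n$.
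\item The functor $f$ preserves an explicit list of colimits, the \emph{fundamental pushouts}.
\item For any $(\D,g)$ satisfying C.1--4, there are a left adjoint $K\colon\C\to\D$ and a natural transformation $Kf\to g$ that is invertible on cells.
\end{enumerate}
They prove that the $\infty$-categories underlying such pairs form a $B(\Z/2)^n$.

Axiom C.4 is where a definition of higher category is put in by hand: it is a finite form of the Segal and completeness conditions, imposed on all mapping spaces of $\C$. We show that these homotopical conditions follow from their strict counterparts. Call a presentable $\infty$-category $\C$ an \emph{enhancement} of $\gaunt_n$ if it has the following two properties.
\begin{enumerate}[{E.}1]
\item Heart. The category $\C^\h$ is equivalent to $\gaunt_n$.
\item Internal Homs. The slice $\C_{/C_k}$ is cartesian closed for $0\le k<n$.
\end{enumerate}
The cells of $\C$, and likewise the copy of Joyal's category $\Theta_n$ in $\C$, do not depend on the equivalence in E.1. So no data are involved. For finite $n$ it suffices to check E.2 for $k=n-1$, and for $n=1$ it just says that $\C$ is cartesian closed. A left adjoint between enhancements is \emph{cellular} if it carries each cell $C_k$ to an object equivalent to $C_k$. An enhancement $\C$ is \emph{universal} if it has one more property.
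\begin{enumerate}[{E.}1]\addtocounter{enumi}{2}
\item Universality. For any enhancement $\D$ and any equivalence between the full subcategories of cells of $\C$ and $\D$, the space of extensions to a left adjoint $\C\to\D$ is contractible.
\end{enumerate}
Nothing is assumed here about generators of $\D$, or about any homotopy pushout in $\D$. Our main result is that a universal enhancement nevertheless exists, and that it is the expected one.

\begin{theorem}[Unicity]\label{thm:main}
Let $1\le n\le\infty$. The following conditions on an enhancement $\C$ of $\gaunt_n$ are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\C$ is equivalent to $\catn$.
\item $\C$ is universal.
\item $\C$ satisfies \textup{C.1} and \textup{C.2}, and it admits a cellular functor to every enhancement.
\item $\Theta_n$ is dense in $\C$, and $\C$ is maximal with this property: any fully faithful functor from $\C$ to an enhancement in which $\Theta_n$ is dense is an equivalence, provided that it restricts to an equivalence of hearts.
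\end{enumerate}
The moduli space of these enhancements is a $B(\Z/2)^n$.
\end{theorem}

Along the way,
\begin{itemize}
\item we show that C.4 holds in every enhancement (Corollary \ref{cor:C4});
\item we show that the original Unicity Theorem remains true when C.3 is required only for $k=n-1$ and C.4 is replaced by a condition on discrete objects (Corollary \ref{cor:weak}); and
\item we identify suitable left adjoints from $\catn$ to an arbitrary presentable $\infty$-category with ordinary functors out of $\gaunt_n$ (Theorem \ref{thm:UP}).
\end{itemize}

One would most like to replace E.2 by the requirement that $\C$ be cartesian closed, as for $n=1$. This is impossible for every finite $n\ge2$, even in the presence of the generation axioms. In fact the range in E.2 cannot be shortened at all.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $2\le n<\infty$. There is a presentable $\infty$-category $\C$ with heart $\gaunt_n$ such that $\Theta_n$ is dense in $\C$, the cells generate $\C$ under colimits, and $\C_{/C_k}$ is cartesian closed for all $k\le n-2$, but which receives no cellular functor from $\catn$.
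\end{theorem}

Some condition beyond E.1 and E.2 is unavoidable, since the $m$-truncated objects of $\catn$ form an enhancement for each $m\ge0$. Like C.5, conditions (b)--(d) compare $\C$ with other $\infty$-categories. We do not attempt to replace them by exactness properties.

\subsection*{Earlier characterisations of higher categories}
Carlos Simpson \cite{Simpson} proposed that the theory of $n$-categories be characterised by axioms, and Bertrand To\"en \cite{Toen} gave such a characterisation of $\cat_{(\infty,1)}$. Both postulate the values of certain homotopy pushouts: see Simpson's Property 10 and To\"en's axiom A2. The group of autoequivalences is not new here. It was computed in \cite{Toen} for $n=1$, in \cite{BSP} for finite $n$ (see also \cite{AGG}), and by Naruki Masuda \cite[\S2.3]{Masuda} for $n=\infty$. What is new is that the homotopy pushouts are deduced, together with the resulting universal property and its sharpness.

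Our main tool goes back to Walter Taylor \cite{Taylor}: a space with a majority operation is discrete. We observe that the inner horn $\Lambda^2_1$ and the walking isomorphism both carry such operations. We also use retract arguments in the manner of Joyal \cite[Proposition 2.3.2.1]{HTT} (compare \cite{JKL}), and a description of wedges as fibre products from the proof of \cite[Lemma 13.14]{BSP}. Theorem \ref{thm:UP} is modelled on the universal property of a $1$-localic $\infty$-topos \cite[\S6.4.5]{HTT}.

\subsection*{Plan}
The first part shows that the relevant strict pushouts are automatically homotopy pushouts. The second deduces the universal property and Theorem \ref{thm:main}. The third constructs the example of Theorem \ref{thm:sharp}, and closes with an example that separates the density of $\Theta_n$ from C.1 and C.2.

\part{From strict pushouts to homotopy pushouts}

\section{Gaunt $n$-categories and $\Theta_n$-spaces}

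Throughout, $1\le n\le\infty$, and `$k<n$' refers to a nonnegative integer $k$. We use the language of \cite{HTT}, and we write $\pre(-)$ for presheaves of spaces. Recall that a presentable $\infty$-category is cartesian closed exactly when its product preserves colimits in each variable.

\begin{notation}
The \emph{suspension} $\sigma A$ of a strict $(n-1)$-category $A$ has two objects, with $A$ as the Hom from the first to the second, and no other nonidentity morphisms. Put $C_k=\sigma^k(\ast)$ and $\partial C_k=\sigma^k(\emptyset)$. The cells span a full subcategory $\G_n\subset\gaunt_n$.

Put $\Theta_0=\{C_0\}$. The full subcategory $\Theta_n\subset\gaunt_n$ is spanned by the wedges $\sigma a_1\vee\dots\vee\sigma a_m$ with $m\geq0$ and $a_i\in\Theta_{n-1}$, where $A\vee B$ is obtained by gluing the last object of $A$ to the first object of $B$. Let $\Theta_\infty$ be the union of the $\Theta_n$. Each object of $\Theta_n$ is either a cell or of the form $\sigma^k(A\vee B)$ with $A,B\ne C_0$.

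We identify strict $n$-categories with their nerves in $\pre(\Theta_n)$. Suspension extends to presheaves by the formula
\[
(\sigma X)(\sigma a_1\vee\dots\vee\sigma a_m)=\ast\sqcup X(a_1)\sqcup\dots\sqcup X(a_m)\sqcup\ast,
\]
and it preserves pullbacks and weakly contractible colimits.
\end{notation}

\begin{definition}[Rezk \cite{Rezk2}]
The full subcategory $\catn\subset\pre(\Theta_n)$ consists of those $X$ such that, for all $k<n$,
\begin{itemize}
\item (Segal) $X(\sigma^k(A\vee B))\simeq X(\sigma^kA)\times_{X(C_k)}X(\sigma^kB)$ for $A,B\in\Theta_{n-k}$, and
\item (completeness) the Segal space $[m]\mapsto X(\sigma^k[m])$ is complete.
\end{itemize}
Completeness says that $X$ is local for $\sigma^kE\to C_k$, where $E$ is the walking isomorphism. We write $L_n$ for the localization onto $\catn$.
\end{definition}

Iterating the Segal condition expresses $X(\theta)$ as a limit over a zigzag of cells, the \emph{spine} of $\theta$. In particular the cells generate $\catn$ under colimits. We shall use the following known facts.
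\begin{enumerate}[{(F.}1{)}]
\item A presheaf of sets on $\Theta_n$ is Segal if and only if it is the nerve of a strict $n$-category, and the nerve identifies $\gaunt_n$ with $\catn^\h$ \cite{Berger}, \cite[\S12]{BSP}.
\item For finite $n$, the inclusion $g\colon\gaunt_n^\omega\to\catn$ satisfies C.1--5. The $L_n$-equivalences over a cell $C_k$ are stable under $-\times_{C_k}T$ for every presheaf $T$ over $C_k$, so that $(\catn)_{/C_k}$ is cartesian closed \cite[Theorem 13.15 and the proof of Theorem 13.13]{BSP}.
\item Every fibre product $C_a\times_{C_k}C_b$ is isomorphic to some $\partial C_m$ or some $\sigma^m(C_p\times C_q)$ \cite[Remark 6.3]{BSP}.
\item Every autoequivalence of $\gaunt_n$ or of $\G_n$ is isomorphic to a \emph{duality}, which reverses the morphisms in some set of dimensions \cite[Proposition 4.7, Theorem 4.13]{BSP}, \cite[\S2.3]{Masuda}. The dualities form the group $(\Z/2)^n$, an infinite product if $n=\infty$. They act on $\Theta_n$ and on $\catn$.
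\item Segal spaces form an exponential ideal in $\pre(\Delta)$ \cite[Theorem 7.1]{Rezk1}.
\end{enumerate}
The stability assertion in (F.2) also holds for $n=\infty$. Indeed, it can be checked on the Segal and completeness maps, with $T$ representable, and these data come from $\pre(\Theta_N)$ for some finite $N$. Left Kan extension along $\Theta_N\subset\Theta_\infty$ preserves local equivalences. It also preserves limits, because this inclusion has a left adjoint.

\begin{construction}\label{con:wedge}
Let $A,B\in\Theta_{n-k}$ be different from $C_0$. Map $A$ to $[1]$ by sending only its last object to $1$, and map $B$ to $[1]$ by sending only its first object to $0$. For a subposet $P\subset[1]^2$, let $(A\times B)_P$ be its preimage in $A\times B$. Then
\begin{equation}\label{eq:fib}
\sigma^k(A\times B)_P\cong\sigma^kA\times_{C_{k+1}}\sigma^kP\times_{C_{k+1}}\sigma^kB.
\end{equation}
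The preimages of $\{10\}$, $\{00,10\}$, $\{10,11\}$ and $\{00,10,11\}$ are $C_0$, $A$, $B$ and $A\vee B$. So the square in the Segal condition is obtained by \eqref{eq:fib} from the decomposition of $[2]$ into two edges.

For $A=C_p$ and $B=C_q$, the decomposition of $[1]^2$ into two triangles similarly yields the \emph{product square}
\begin{equation}\label{eq:prod}
\begin{CD}
\sigma^{k+1}(C_{p-1}\times C_{q-1}) @>>> \sigma^k(C_p\vee C_q)\\
@VVV @VVV\\
\sigma^k(C_q\vee C_p) @>>> \sigma^k(C_p\times C_q).
\end{CD}
\end{equation}
It is a pushout in $\pre(\Theta_n)$, because a map from an object of $\Theta_{n-k}$ to $[1]^2$ lands in one of the two triangles (compare \cite[Proposition 4.9]{Rezk2}).
\end{construction}

\section{Majority operations}

\begin{definition}
A \emph{majority operation} on an object $X$ of an $\infty$-category with finite products is a map $\mu\colon X^3\to X$ such that the three maps $X^2\to X$ sending $(x,y)$ to $\mu(y,x,x)$, $\mu(x,y,x)$ and $\mu(x,x,y)$ are homotopic to the first projection.
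\end{definition}

For example, the median is a majority operation on $[m]$. Any functor that preserves finite products preserves majority operations.

\begin{lemma}[after Taylor \cite{Taylor}]\label{lem:maj}
An object that admits a majority operation is discrete.
\end{lemma}

\begin{proof}
By applying $\map(T,-)$ we may assume that $X$ is a space. Fix $x\in X$ and $i\ge1$, and consider the homomorphism $\mu_*\colon\pi_i(X,x)^3\to\pi_i(X,\mu(x,x,x))$. Its restriction to each factor is induced by a nullhomotopic map, so $\mu_*$ is trivial. Its restriction to the diagonal is induced by a map homotopic to the identity, so is an isomorphism. Thus $\pi_i(X,x)$ is trivial.
\end{proof}

\begin{notation}
For the rest of this section, $\E$ is a cartesian closed presentable $\infty$-category, $\Pos$ is the category of finite posets, and $\phi\colon\Pos\to\E$ preserves finite products. Its extension by colimits $\Phi\colon\pre(\Pos)\to\E$ then preserves finite products too, since products on both sides preserve colimits in each variable.

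For full subposets $A_1,\dots,A_r$ of $P$, let $\langle A_1,\dots,A_r\rangle\subset P$ be the subpresheaf of those maps that land in some $A_i$. A pushout of sets along injections is a homotopy pushout, so
\[
\Phi\langle A,B\rangle\simeq\phi(A)\cup^{\phi(A\cap B)}\phi(B).
\]
\end{notation}

\begin{lemma}\label{lem:convex}
Let $\mu$ be a majority operation on a finite poset $P$. Suppose that $A,B\subset P$ are \emph{convex}: each contains $\mu(x,y,z)$ whenever it contains two of the entries $x,y,z$. Then $\Phi\langle A,B\rangle$ is discrete.
\end{lemma}

\begin{proof}
Among three maps to $P$, each landing in $A$ or in $B$, two land in the same subposet. Hence $\mu$ restricts to $\langle A,B\rangle$. Apply $\Phi$ and Lemma \ref{lem:maj}.
\end{proof}

\begin{proposition}\label{prop:one}
Suppose that for every discrete $Y\in\E$, the simplicial set $\map(\phi[\bullet],Y)$ is the nerve of a gaunt category. Then:
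\begin{enumerate}[\upshape(i)]
\item if $A$ has a greatest element and $B$ has a least element, then $\phi(A)\cup^{\ast}\phi(B)\simeq\phi(A\vee B)$;
\item the two triangles of $[1]^2$ induce an equivalence $\phi[2]\cup^{\phi[1]}\phi[2]\simeq\phi([1]^2)$;
\item for every $X\in\E$, the simplicial space $\map(\phi[\bullet],X)$ is a complete Segal space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the class of maps inverted by $\Phi$. It has the two-out-of-three property, and it is closed under colimits, retracts, and products with any presheaf.

Put $\Lambda=\langle\{0,1\},\{1,2\}\rangle\subset[2]$. Both edges are convex for the median, so $\Phi\Lambda\to\phi[2]$ is a map of discrete objects. By hypothesis it induces a bijection on maps into any discrete object. Hence $\Lambda\to[2]$ lies in $W$.

(i) Let $c$ be the common element of $A$ and $B$ in $A\vee B$. Define a monotone map $i\colon A\vee B\to A\times B\times[2]$ by
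\[
i(z)=(z,c,0)\ \text{ for }z<c,\qquad i(c)=(c,c,1),\qquad i(z)=(c,z,2)\ \text{ for }z>c.
\]
It has a monotone retraction sending $(a,b,0)$, $(a,b,1)$, $(a,b,2)$ to $a$, $c$, $b$. These maps exhibit $\langle A,B\rangle\to A\vee B$ as a retract of $A\times B\times\Lambda\to A\times B\times[2]$.

(ii) In $Q=[2]\times[1]$, consider the subposets
\[
Q_1=\{0,1\}\times[1],\quad Q_2=\{1,2\}\times[1],\quad U_1=Q\setminus\{20\},\quad U_2=Q\setminus\{01\},
\]
and the edges $e=\{00,10\}$, $d=\{10,11\}$, $e'=\{11,21\}$. We have $U_1=Q_1\vee e'$, $U_2=e\vee Q_2$ and $U_1\cap U_2=e\vee d\vee e'$. By (i), the inclusions
\[
\langle Q_1,e'\rangle\subset U_1,\qquad\langle e,Q_2\rangle\subset U_2,\qquad\langle e,d,e'\rangle\subset U_1\cap U_2
\]
lie in $W$. The first two sources intersect in the third, and their union is $\langle Q_1,Q_2\rangle=\Lambda\times[1]$. Passing to pushouts, we find that $\Lambda\times[1]\to\langle U_1,U_2\rangle$ lies in $W$. So does $\Lambda\times[1]\to Q$, and hence so does $\langle U_1,U_2\rangle\to Q$.

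Now retract $Q$ onto the square $\{0,2\}\times[1]$ by $10\mapsto00$ and $11\mapsto21$. This retraction carries each $U_i$ into itself, and the $U_i$ meet the square in its two triangles. So the map in (ii) is a retract of an equivalence.

(iii) The Segal condition follows from (i). Thus $\phi|_\Delta$ extends to a left adjoint $\Psi$ from Segal spaces to $\E$. We claim that $\Psi(S\times S')\to\Psi S\times\Psi S'$ is always an equivalence. By (F.5) both sides preserve colimits in each variable, and Segal spaces are generated under colimits by $\Delta^0$ and $\Delta^1$. The only nontrivial case is $S=S'=\Delta^1$, which is (ii).

The majority vote on the two objects of $E$ defines a majority operation on $E$. So $\Psi E$ is discrete. By hypothesis $\Psi E\to\Psi\Delta^0$ induces a bijection on maps into any discrete object, and it is therefore an equivalence. This is completeness.
\end{proof}

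\section{The Segal and completeness conditions}

\begin{definition}
Let $\gaunt_n^{\mathrm{fin}}$ be the category of gaunt $n$-categories with finitely many nonidentity morphisms. A functor $f\colon\gaunt_n^{\mathrm{fin}}\to\C$ to a presentable $\infty$-category is \emph{admissible} if it preserves the terminal object and if, for every $k<n$, it preserves fibre products over $C_k$ and $\C_{/fC_k}$ is cartesian closed.
\end{definition}

Fix an admissible $f$. Since $\sigma^k(P\times Q)=\sigma^kP\times_{C_k}\sigma^kQ$, the functor
\[
\phi_k\colon\Pos\to\C_{/fC_k},\qquad P\mapsto f(\sigma^kP),
\]
preserves finite products for each $k<n$. If moreover $k+1<n$, and $A,B$ are as in Construction \ref{con:wedge}, then the functor
\[
\Pi\colon\C_{/f\sigma^k([1]^2)}\to\C,\qquad T\mapsto f\sigma^kA\times_{fC_{k+1}}T\times_{fC_{k+1}}f\sigma^kB,
\]
preserves colimits. By \eqref{eq:fib} it carries $f\sigma^kP$ to $f\sigma^k(A\times B)_P$, naturally in $P\subset[1]^2$.

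\begin{lemma}\label{lem:discrete}
For every $\theta\in\Theta_n$, the object $f\theta$ is discrete.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:maj}, $\phi_k[m]$ is discrete in $\C_{/fC_k}$. An object over a discrete base is discrete in the slice if and only if it is discrete in $\C$. As $fC_0$ is terminal and $C_{k+1}=\sigma^k[1]$, induction on $k$ shows that all cells and all $\sigma^k[m]$ have discrete images.

Any other $\theta$ is of the form $\sigma^k(A\vee B)$ with $k+1<n$ and $A,B\neq C_0$. Then $f\theta\simeq\Pi(f\sigma^k[2])$ is a limit of discrete objects, by induction on the size of $\theta$.
\end{proof}

\begin{theorem}\label{thm:segal}
For $X\in\C$, let $RX$ be the presheaf $\theta\mapsto\map(f\theta,X)$ on $\Theta_n$. Suppose that $RY$ is the nerve of a gaunt $n$-category whenever $Y$ is discrete. Then $RX$ lies in $\catn$ for every $X$, so that $f|_{\Theta_n}$ extends to a left adjoint $K\colon\catn\to\C$. Moreover, $f$ carries the product squares \eqref{eq:prod} to pushouts.
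\end{theorem}

\begin{proof}
Let $k<n$, and let $Y\to fC_k$ be discrete in the slice. Then $Y$ and $fC_k$ are discrete in $\C$. The simplicial set $\map_{/fC_k}(\phi_k[\bullet],Y)$ is the fibre of
\[
\map(f\sigma^k[\bullet],Y)\to\map(f\sigma^k[\bullet],fC_k)
\]
over the vertex $\id$. Both terms are nerves of gaunt categories, and hence so is the fibre. Thus Proposition \ref{prop:one} applies to $\phi_k$. Part (iii), applied to $X\times fC_k$, shows that $RX(\sigma^k[\bullet])$ is a complete Segal space.

By parts (i) and (ii), the functor $f\sigma^k$ carries wedges of ordinals and the triangulation of $[1]^2$ to pushouts. If $k+1=n$, these are all the Segal squares and product squares at level $k$. If $k+1<n$, the others are obtained from these by applying $\Pi$, as in Construction \ref{con:wedge}, and $\Pi$ preserves pushouts.
\end{proof}

\begin{remark}\label{rem:top}
Let $n$ be finite, and let $f\colon\gaunt_n^{\mathrm{fin}}\to\C$ preserve finite limits. Then $f$ is admissible as soon as $\C_{/fC_{n-1}}$ is cartesian closed. Indeed, for $k<n$ there is a monomorphism $fC_k\to fC_{n-1}$, and it identifies $\C_{/fC_k}$ with a full subcategory of $\C_{/fC_{n-1}}$ closed under colimits and binary products.
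\end{remark}

\part{The moduli space of universal enhancements}

\section{A universal property of $\catn$}

Write $\tau\colon\C\to\C^\h$ for the truncation. A left adjoint $F\colon\catn\to\C$ induces a functor $F^\h=\tau F|_{\gaunt_n}\colon\gaunt_n\to\C^\h$. This is again a left adjoint, because right adjoints preserve discrete objects.

\begin{definition}
Let $\C$ be presentable. A left adjoint $\catn\to\C$ or $\gaunt_n\to\C^\h$ is \emph{geometric} if it preserves the terminal object and if, for every $k<n$, it preserves fibre products over $C_k$ and the slice of $\C$ over the image of $C_k$ is cartesian closed.
\end{definition}

\begin{theorem}\label{thm:UP}
For any presentable $\infty$-category $\C$, the assignment $F\mapsto F^\h$ is an equivalence from the $\infty$-category of geometric functors $\catn\to\C$ to the ordinary category of geometric functors $\gaunt_n\to\C^\h$.
\end{theorem}

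\begin{proof}
Let $F$ be geometric. Its restriction to $\gaunt_n^{\mathrm{fin}}$ is admissible, so $F$ and $F^\h$ agree on $\Theta_n$ by Lemma \ref{lem:discrete}. For $k<n$, truncation in $\C_{/FC_k}$ is computed in $\C$. It preserves products, because the discrete objects of a cartesian closed $\infty$-category form an exponential ideal. Hence $F^\h$ is geometric.

Both $\catn$ and $\gaunt_n$ are localizations of $\pre(\Theta_n)$, so restriction to $\Theta_n$ is fully faithful on left adjoints out of either. It follows that $F\mapsto F^\h$ is fully faithful.

Now let $f\colon\gaunt_n\to\C^\h$ be geometric. Its restriction to $\gaunt_n^{\mathrm{fin}}$ is admissible, and the hypothesis of Theorem \ref{thm:segal} holds because $f$ has a right adjoint. We obtain a left adjoint $K\colon\catn\to\C$. Since $K^\h$ and $f$ agree on $\Theta_n$, they are equivalent, and truncation gives natural maps
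\[
\eta_G\colon KG\to fG\qquad(G\in\gaunt_n).
\]
The map $\eta_G$ is an equivalence exactly when $KG$ is discrete. This is the case for $G\in\Theta_n$. We check it for two further families.

First take $G=\partial C_m$. The initial object $K\emptyset$ is discrete by Lemma \ref{lem:maj}, since its positive powers are initial. If $\eta$ is an equivalence at $\partial C_k$ and $k<n$, then
\[
K(\partial C_{k+1})\simeq fC_k\cup^{f\partial C_k}fC_k.
\]
This is discrete by Lemma \ref{lem:convex}, applied to $\phi_k$ and the two points of a two-element antichain.

Next take $G=\sigma^m(C_p\times C_q)$, and induct on $\min(p,q)$. If this is $0$, then $G$ is a cell. Otherwise both $K$ and $f$ carry the product square to a pushout, and $\eta$ is an equivalence at the other three corners.

It remains to see that $K(X\times_{C_k}Y)\to KX\times_{KC_k}KY$ is an equivalence for $k<n$. By (F.2), both sides preserve colimits in each of $X$ and $Y$. So we may assume that $X$ and $Y$ are cells. By (F.3) and the above, $\eta$ then identifies this map with the corresponding map for $f$, which is an equivalence.
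\end{proof}

For $n=1$ the statement is particularly simple.

\begin{corollary}
Let $\E$ be a cartesian closed presentable $\infty$-category. Left adjoints $\cat_{(\infty,1)}\to\E$ that preserve finite products are equivalent to left adjoints $\gaunt_1\to\E^\h$ that preserve finite products.\qed
\end{corollary}

\begin{corollary}\label{cor:C4}
Let $\C$ be an enhancement, and fix an identification $\C^\h=\gaunt_n$. The inclusion $\Theta_n\subset\C$ extends to a geometric functor $K\colon\catn\to\C$. For finite $n$, the inclusion $\gaunt_n^\omega\subset\C$ satisfies \textup{C.4}.
\end{corollary}

\begin{proof}
The identification is geometric by E.2, which gives $K$. Apart from objects of $\Theta_n$, the fundamental pushouts\footnote{See \cite[Notation 6.5]{BSP}. The last family there is to be read with $k<n$, so that its terms are $n$-categories.} involve only the objects $\partial C_m$, $\sigma^m(C_p\times C_q)$, and $\sigma^k([1]\sqcup[1])=C_{k+1}\times_{C_k}\partial C_{k+1}$. The map $\eta$ is an equivalence at all of these. The fundamental pushouts are colimits in $\catn$ by (F.2), and $K$ preserves colimits.
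\end{proof}

\section{The space of cellular functors}

\begin{lemma}\label{lem:cellular}
Let $\C$ be a presentable $\infty$-category with $\C^\h=\gaunt_n$, in which each $\theta\in\Theta_n$ is the colimit of its spine. Let $F\colon\catn\to\C$ be a left adjoint with $FC_k\simeq C_k$ for every cell. Then there is a unique duality $\delta$ such that $F\delta|_{\Theta_n}$ is isomorphic to the inclusion $\Theta_n\subset\C$, and the isomorphism is unique.
\end{lemma}

\begin{proof}
Cells have no nontrivial automorphisms, so $F$ restricts to an endofunctor of $\G_n$ that fixes the objects. The category $\G_n$ is generated by the unique split epimorphisms $e\colon C_k\to C_{k-1}$ and their two sections $d^-,d^+$. So $Fe=e$ and $Fd^\pm\in\{d^-,d^+\}$.

We claim that $Fd^-\neq Fd^+$. The pushout $\sigma^{k-1}[2]$ of $d^+$ and $d^-$ has two maps to $C_k$. Each is the identity on one copy of $C_k$ and factors through $e$ on the other. The composite $k$-morphism $C_k\to\sigma^{k-1}[2]$ is a common section of these maps. If $Fd^-=Fd^+$, then $\tau F$ carries this pushout to $\sigma^{k-1}V$, where $V$ is a poset consisting of two arrows with a common source or a common target. Every map $C_k\to\sigma^{k-1}V$ factors through one of the two copies of $C_k$, so there is no common section. This contradiction proves the claim.

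Hence there is a unique $\delta$ for which $F\delta$ is the identity on $\G_n$. Replace $F$ by $F\delta$. Since $\theta$ is the colimit of its spine in both $\catn$ and $\C$, there is a unique equivalence $\alpha_\theta\colon F\theta\to\theta$ compatible with the spine. In particular $F\theta$ is discrete, and the rest of the argument takes place in an ordinary category.

For any $p\colon\theta\to C_k$ we have $Fp=p\alpha_\theta$, as one checks on the spine. So for any $u\colon\theta'\to\theta$,
\[
p\,\alpha_\theta\,Fu=F(pu)=p\,u\,\alpha_{\theta'}.
\]
The maps from $\theta$ to cells are jointly monic. This follows by induction on dimension, since $\sigma a_1\vee\dots\vee\sigma a_m$ embeds in $\prod_i\sigma a_i$ and $\sigma$ preserves nonempty jointly monic families. Therefore $\alpha$ is natural.
\end{proof}

\begin{theorem}\label{thm:torsor}
For any enhancement $\C$, the space of cellular functors $\catn\to\C$ is discrete. Restriction to cells identifies it with the $(\Z/2)^n$-torsor of equivalences between the two categories of cells.
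\end{theorem}

\begin{proof}
Let $K$ be as in Corollary \ref{cor:C4}. As $K$ preserves colimits, Lemma \ref{lem:cellular} applies to $\C$. Restriction to $\Theta_n$ is fully faithful on left adjoints. So every cellular functor is equivalent to $K\delta$ for a unique $\delta$, through a contractible space of equivalences. By (F.4), the restrictions of the $K\delta$ are exactly the equivalences between the categories of cells.
\end{proof}

\section{The Unicity Theorem}

We isolate an argument from the proof of \cite[Theorem 9.1]{BSP}.

\begin{lemma}\label{lem:endo}
Let $(\C,f)$ satisfy \textup{C.1} and \textup{C.2}, and let $F\colon\C\to\C$ be a left adjoint. If some natural transformation $Ff\to f$ is invertible on cells, then $F\simeq\id$.
\end{lemma}

\begin{proof}
By C.1, $\C$ is a localization of $\pre(\gaunt_n^\omega)$, so the transformation extends to a transformation $F\to\id$. The objects at which it is invertible are closed under colimits. Now apply C.2.
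\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify $\C^\h$ with $\gaunt_n$. Let $K$ be as in Corollary \ref{cor:C4}. Its right adjoint $R$ is the nerve for $\Theta_n\subset\C$, so it restricts to the identity on hearts.

Theorem \ref{thm:torsor} shows that (a) implies (b). Conversely, if $\C$ is universal, there is a left adjoint $K'\colon\C\to\catn$ that is the identity on cells. Both $KK'$ and $K'K$ are then the identity on cells, and so, by universality, they are equivalent to identity functors.

Condition (a) implies (c) by Corollary \ref{cor:C4}, since $\gaunt_n^\omega$ contains the dense subcategory $\Theta_n$. Conversely, assume (c), and choose a cellular $K'\colon\C\to\catn$. By Theorem \ref{thm:torsor}, $K'K$ is a duality, so we may assume that $K'K\simeq\id$. The right adjoint $R'$ of $K'$ then satisfies $RR'\simeq\id$, so it restricts to the identity on hearts. Passing to left adjoints, we obtain $\tau K'G\simeq G$, naturally in $G\in\gaunt_n$. The resulting map $K'G\to G$ is invertible for cells, because $K'$ carries cells to discrete objects. Lemma \ref{lem:endo}, applied to $KK'G\to KG\to G$, gives $KK'\simeq\id$.

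The category $\Theta_n$ is dense in $\C$ exactly when $R$ is fully faithful. So (d), applied to $R$, implies (a). Conversely, let $i\colon\catn\to\D$ be a functor as in (d), and use it to identify the hearts. The nerve $R\colon\D\to\catn$ is fully faithful and satisfies $Ri\simeq\id$. Hence $R$ and $i$ are equivalences.

The moduli space is therefore nonempty and connected. Every autoequivalence of $\catn$ preserves the heart, so it is cellular by (F.4). By Theorem \ref{thm:torsor}, the loopspace is the discrete group of dualities.
\end{proof}

The same method weakens the original axioms, with no assumption that $f$ exhausts the heart.

\begin{corollary}\label{cor:weak}
Let $n$ be finite, let $\C$ be presentable, and let $f\colon\gaunt_n^\omega\to\C$ be a fully faithful functor satisfying \textup{C.1}, \textup{C.2} and \textup{C.5}. Suppose that $\C_{/fC_{n-1}}$ is cartesian closed, and that for every discrete $Y$ the presheaf of sets $\theta\mapsto\map(f\theta,Y)$ on $\Theta_n$ is the nerve of a gaunt $n$-category. Then $\C\simeq\catn$.
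\end{corollary}

\begin{proof}
By C.1, the nerve $\C\to\pre(\gaunt_n^\omega)$ is fully faithful, and it carries $f$ to the Yoneda embedding. So $f$ preserves the finite limits of $\gaunt_n^{\mathrm{fin}}$, and its restriction is admissible by Remark \ref{rem:top}. Theorem \ref{thm:segal} gives an adjunction $K\dashv R$ with $Rf\simeq g$. The counit $Kg\to f$ is invertible on cells. By C.5 there are a left adjoint $K'\colon\C\to\catn$ and a transformation $K'f\to g$ that is invertible on cells. Apply Lemma \ref{lem:endo} to $KK'$ and $K'K$.
\end{proof}

\part{The sharpness of the axioms}

\section{An incomplete Segal space}

We construct a condition that forces a strict category to be gaunt, but does not force a Segal space to be complete.

\begin{construction}
Let $\Gamma=T\rtimes H$ be the group of affine transformations of $\mathbb{F}_5$. Here $T=\langle t\rangle$ has order $5$, $H=\langle s\rangle$ has order $4$, and $sts^{-1}=t^2$. Let $M$ be the monoid obtained from $\Gamma$ by adjoining generators $a,b$ with the relations
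\[
ba=1,\qquad bta=s,\qquad bt^2a=a.
\]
A homomorphism out of $M$ that kills $t$ also kills $s$, $a$ and $b$. Every nontrivial normal subgroup of $\Gamma$ contains $t$. So a homomorphism out of $M$ is either trivial or injective on $\Gamma$.
\end{construction}

\begin{lemma}\label{lem:monoid}
The group of units of $M$ is $\Gamma$. Every nontrivial endomorphism $\psi$ of $M$ with $\psi(H)\subset H$ is conjugation by a unique element of $H$.
\end{lemma}

\begin{proof}
Put $\Omega=\{1,t,t^2\}$. In the free product of $\Gamma$ with the free monoid on $a,b$, use the relations to rewrite the subwords $bra$ with $r\in\Omega$. Each step lowers the number of letters $b$, and two such subwords never overlap. By Newman's lemma, each element of $M$ has a unique reduced word.

The reduction of a product of two reduced words deletes only letters $b$ of the first and letters $a$ of the second. So if the product lies in $\Gamma$, then the first contains no $a$ and the second contains no $b$. In particular, the units are the elements of $\Gamma$.

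It follows that $\psi$ restricts to an automorphism of $\Gamma$. After conjugating by a unique element of $H$, we may assume that $\psi(t)=t$. Then $\psi(s)\in H$ acts on $T$ as $s$ does, so $\psi$ fixes $\Gamma$. We must show that it fixes $a$ and $b$.

We have $\psi(b)\psi(a)=1$. Neither factor is a unit, since otherwise $\psi(b)t\psi(a)=s$ would make $t$ conjugate to $s$. So there are reduced words
\[
\psi(b)=x\,b\,g,\qquad\psi(a)=h\,a\,y,
\]
where $g,h\in\Gamma$, the word $x$ contains no $a$, and the word $y$ contains no $b$. For $r\in\Omega$, the word $xb(grh)ay$ reduces to $1$, $s$ or $\psi(a)$, none of which contains $b$. Hence $r\mapsto grh$ permutes $\Omega$, and $(xy,\,xsy,\,xay)$ is the corresponding rearrangement of $(1,\,s,\,\psi(a))$.

Suppose $x=x'bg'$ with $g'\in\Gamma$. Then $xy$ and $xsy$ must both be reducible. So $y=h'ay'$, with $g'h'$ and $g'sh'$ both in $\Omega\subset T$. This is impossible, as $s\notin T$. Thus $x\in\Gamma$. Since one of the three words equals $1$, also $y\in\Gamma$.

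Now $xay=\psi(a)=hay$, so $x=h$ and the permutation fixes $t^2$. The map $r\mapsto grh$ is thus an affine map of $T\cong\mathbb{F}_5$ that fixes $2$ and preserves $\{0,1\}$. It must be the identity. So $gh=1$, and $h$ centralizes $T$, whence $h\in T$. Finally $xy=1$ and $xsy=s$ show that $h$ commutes with $s$. Therefore $h=g=x=y=1$.
\end{proof}

\begin{construction}
Let $N$ be the complete Segal space of the one-object category $M$, so that $N_0=B\Gamma$. Put
\[
Z=N\times_{\cosk_0B\Gamma}\cosk_0BH.
\]
Thus $Z_m$ is the groupoid of functors $[m]\to M$ and natural transformations with components in $H$. This is a Segal space with discrete mapping spaces. It is not complete, because $H\ne\Gamma$.

Let $w\colon E\to Z$ classify the isomorphism $t$, and let $v\colon\sigma S^1\to\Delta^1$ be the suspension of $S^1\to\ast$. A Segal space is $v$-local exactly when its mapping spaces are discrete. Let $\V$ be the $\infty$-category of Segal spaces that are local for $v$ and $w$.
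\end{construction}

\begin{proposition}\label{prop:V}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The Segal space $Z$ lies in $\V$.
\item The nerve of a strict category lies in $\V$ if and only if the category is gaunt.
\item For $S\in\V$ and $u\in\{v,w\}$, the map $\map(u\times\Delta^1,S)$ is a monomorphism of spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For any simplicial space $A$,
\[
\map(A,Z)\simeq\map(A,N)\times_{\map(A_0,B\Gamma)}\map(A_0,BH).
\]
For $A=E$, this is $BH\times_{B\Gamma}BH=\Gamma\hq(H\times H)$. There are two orbits: that of $1$, whose stabilizer is the diagonal $H$, and that of $t$, which is free.

The map $Z\to N$ is a Dwyer--Kan equivalence, so $\map(Z,N)\simeq\map(N,N)\simeq\End(M)\hq\Gamma$ by \cite[Theorem 7.7]{Rezk1}. Hence
\[
\map(Z,Z)\simeq\{\psi\in\End(M)\mid\psi(H)\subset H\}\hq H.
\]
By Lemma \ref{lem:monoid} there are again two orbits: that of the trivial endomorphism, with stabilizer $H$, and that of the identity, which is free. Restriction along $w$ is given by $\psi\mapsto\psi(t)$ and the diagonal $H\to H\times H$. It is therefore an equivalence.

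(ii) The strict nerve of $M$ maps to $Z$, surjectively on components in each degree. The edges $s$ and $1$ lie in the same component of $Z_1$. So a map from $Z$ to the nerve of a strict category $X$ is determined by a functor $M\to X$ that kills $s$, and such a functor is constant. Hence $X$ is $w$-local exactly when all of its isomorphisms are identities. It is always $v$-local.

(iii) Let $q\colon S^{\Delta^1}\to S\times S$ be the evaluation at the endpoints. As $S\times S$ is $u$-local, the fibres of the map in question are spaces of lifts in squares from $u$ to $q$. To see that these are empty or contractible, it suffices to show that $u$ is left orthogonal to the diagonal of $q$.

Since $S$ has discrete mapping spaces, $q$ has discrete fibres on objects and is injective on mapping sets. So its diagonal is the inclusion of the full sub-Segal space on a union of components of the space of objects. Both $v$ and $w$ are surjective on components of objects, so they are left orthogonal to such inclusions.
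\end{proof}

\section{A theory with too few internal Homs}

Let $2\le n<\infty$. We now place $\V$ in the top dimension.

\begin{notation}
Let $j^*\colon\pre(\Theta_n)\to\pre(\Theta_{n-1})$ be the restriction, with right adjoint $j_*$. It preserves limits and colimits, commutes with suspension, and preserves $C_k$ for $k<n$. Let $W_0$ be the class of maps inverted by both $L_n$ and $L_{n-1}j^*$. This class is strongly saturated and of small generation \cite[Proposition 5.5.4.16]{HTT}. By (F.2), it is stable under $-\times_{C_k}T$ for $k<n$.

Write $\Sigma=\sigma^{n-1}\colon\pre(\Delta)\to\pre(\Theta_n)$. For a presheaf $X$ and a map $x\colon\Sigma\emptyset\to X$, define the simplicial space $X_x$ by
\[
\map(A,X_x)\simeq\map_{\Sigma\emptyset/}(\Sigma A,X).
\]
Let $\C\subset\pre(\Theta_n)$ be the localization at $W_0$, $\Sigma v$ and $\Sigma w$, and let $W$ be the class of maps that it inverts.
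\end{notation}

\begin{lemma}\label{lem:heart}
The objects of $\C$ are Segal, and $\C^\h=\gaunt_n$. Consequently $\Theta_n$ is dense in $\C$, and the cells generate $\C$ under colimits.
\end{lemma}

\begin{proof}
Let $k\le n-2$. The functor $j^*$ carries $\sigma^kE\to C_k$ and the Segal map for $\sigma^k[2]$ to the maps of the same names. So these lie in $W_0$. By \eqref{eq:fib} and the stability of $W_0$, so do all Segal maps at level $k$. The Segal maps at level $n-1$ become equivalences under $j^*$, because $j^*\Sigma A=\sigma^{n-1}A_0$. So they lie in $W_0$ too.

Thus $\C$ consists of the $W_0$-local objects $X$ such that every $X_x$ lies in $\V$. A discrete object of $\C$ is a strict $n$-category whose invertible morphisms of dimension less than $n$ are identities. By Proposition \ref{prop:V}(ii), it is gaunt. Conversely, gaunt $n$-categories lie in $\catn$, so they are $W_0$-local, and the same proposition shows that they lie in $\C$.
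\end{proof}

\begin{lemma}\label{lem:closed}
For $k\le n-2$, the slice $\C_{/C_k}$ is cartesian closed.
\end{lemma}

\begin{proof}
Let $u\colon A\to B$ be $v$ or $w$. For $0\le p\le n-1$ and $0\le q\le p+1$, put
\[
u_{p,q}=\sigma^{n-1-p}(\sigma^pu\times C_q).
\]
We claim that, for $X\in\C$, the map $\map(u_{p,q},X)$ is a monomorphism, and that it is an equivalence if $p\ge1$. For $q=0$ we have $u_{p,0}=\Sigma u\in W$. The case $(p,q)=(0,1)$ is Proposition \ref{prop:V}(iii), applied to each $X_x$.

Let $p,q\ge1$, and put $m=n-1-p\le n-2$. Pull back the triangulation of $[1]^2$ as in Construction \ref{con:wedge}. This exhibits $u_{p,q}$ as the pushout of a map of spans, whose component at the apex is $u_{p-1,q-1}$. By the stability of $W_0$ over $C_{m+1}$, each of the two other components is $W_0$-equivalent to a map $\Sigma u\cup^{C_m}C_{m+q}$, and so lies in $W$. Applying $\map(-,X)$ gives a map of cospans that is an equivalence on the two outer terms and, by induction, a monomorphism on the middle term. Such a map induces an equivalence of pullbacks. This proves the claim.

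Next we show that $\Sigma u\times_{C_k}T\in W$ for all maps $\Sigma B\to C_k$ and $T\to C_k$. The class of $T$ for which this holds is closed under colimits and $W_0$-equivalences, so we may assume that $T$ is a cell $C_l$. A map from the suspension of a nonempty presheaf to a cell is either constant or a suspension. So for some $m\le k$ our two maps are the $m$-fold suspensions of maps
\[
\sigma^pB\to C_{k-m}\leftarrow C_{l-m},\qquad p=n-1-m\ge1,
\]
at least one of which is constant. If the first is not constant, then the second is, and the fibres of $\sigma^pA$ and $\sigma^pB$ over its value are points. In this case $\Sigma u\times_{C_k}T$ is an equivalence. If the first is constant, then the fibre of the second over its value is empty or a cell $C_q$. In this case $\Sigma u\times_{C_k}T$ is an equivalence or is $u_{p,q}$, which lies in $W$.

Thus $-\times_{C_k}T$ carries all the generators of $W$ into $W$. By adjunction, $\C_{/C_k}$ is an exponential ideal in $\pre(\Theta_n)_{/C_k}$.
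\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suspension carries $(\infty,m)$-categories to $(\infty,m+1)$-categories \cite[Lemma 13.3]{BSP}. So $\Sigma N$ lies in $\catn$, while $j^*\Sigma N=\sigma^{n-1}B\Gamma$ and $\sigma^{n-1}BH$ lie in $\cat_{(\infty,n-1)}$. It follows that
\[
X=\Sigma N\times_{j_*\sigma^{n-1}B\Gamma}j_*\sigma^{n-1}BH
\]
is $W_0$-local. Using $j^*\Sigma A=\sigma^{n-1}A_0$, we find that for the tautological $x$,
\[
X_x=N\times_{\cosk_0B\Gamma}\cosk_0BH=Z,
\]
and that every other $X_x$ is empty or a point. By Proposition \ref{prop:V}, $X$ lies in $\C$. It does not lie in $\catn$, since $Z$ is not complete.

Suppose that there were a cellular functor $\catn\to\C$. By Lemmas \ref{lem:heart} and \ref{lem:cellular}, we could choose it to restrict to the inclusion on $\Theta_n$. Its right adjoint would then carry $X$ to the presheaf $X$ itself, which is impossible. Lemmas \ref{lem:heart} and \ref{lem:closed} supply the other assertions.
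\end{proof}

\section{Epilogue: Categories with phases}

By Corollary \ref{cor:C4}, an enhancement in which $\Theta_n$ is dense is a localization of $\catn$ by way of $K$. We finish by showing that C.1 and C.2 do not suffice for this conclusion, already for $n=1$.

\begin{definition}
A \emph{phase} on an ordinary category assigns to each endomorphism $e$ an automorphism $u(e)$ of the same object, in such a way that
\begin{enumerate}
\item $ge=e'g$ implies $g\,u(e)=u(e')\,g$;
\item $u(ee')=u(e)u(e')$ whenever $ee'=e'e$;
\item $u(e)=e$ whenever $e$ is invertible.
\end{enumerate}
Let $\Ph$ be the $(2,1)$-category of small categories with a phase, functors that preserve phases, and natural isomorphisms.
\end{definition}

\begin{proposition}
The $\infty$-category $\Ph$ is an enhancement of $\gaunt_1$ that satisfies \textup{C.1} and \textup{C.2}, but $K\colon\cat_{(\infty,1)}\to\Ph$ is not a localization.
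\end{proposition}

\begin{proof}
A gaunt category has a unique phase. The discrete objects of $\Ph$ are the categories in which every automorphism is an identity, so $\Ph^\h\simeq\gaunt_1$.

Call $e$ \emph{positive} if $u(e)=1$. Every endomorphism $e$ is the product of the commuting factors $u(e)$ and $u(e)^{-1}e$, and the second is positive. So a functor preserves phases exactly when it preserves positive endomorphisms.

For $G$ gaunt, $\map_{\Ph}(G,X)$ consists of those components of $\Fun(G,X)^\simeq$ on which all endomorphisms of $G$ become positive. Hence a map between the nerves of $X$ and $Y$ in $\pre(\gaunt_1^\omega)$ is determined by its restriction to $\Delta$, which is a functor $X\to Y$. Testing on $G=B\mathbb{N}$ shows that a functor arises in this way exactly when it preserves positive endomorphisms. So the nerve is fully faithful, which is C.1. Limits and $\omega_1$-filtered colimits in $\Ph$ are formed on underlying categories, and the nerve preserves them. A full subcategory of a presentable $\infty$-category that is closed under these is presentable \cite{RS}, so $\Ph$ is presentable.

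The phase-preserving functors $X\to Y$ span a full subcategory of $\Fun(X,Y)$, which carries the pointwise phase by (1). By (2), a functor out of a product preserves phases if and only if it does so in each variable. So $\Ph$ is cartesian closed.

The right adjoint of $K$ is the forgetful functor. It is conservative, which gives C.2. It is not full: the one-object category on the monoid $\mathbb{N}\times\Z$ has the two phases $(i,j)\mapsto(0,j)$ and $(i,j)\mapsto(0,i+j)$, and the identity functor does not carry one to the other.
\end{proof}

\end{document}
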